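\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Heat conduction in harmonic chains with heavy tailed springs and stable strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J_N$ be the thermal conductance of a harmonic chain of $N$ springs whose inverse
stiffnesses are iid, with tails regularly varying of index $-\alpha$, $\alpha\in(0,2)$.
The chain is coupled to two heat baths with an arbitrary strength $\lambda_N$. We find the
scaling limit of $J_N$, in distribution and in mean, in every coupling regime. The limit is
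random, and is a functional of the Poisson process of the weakest springs. For $\alpha<1$
and weak coupling, $NJ_N/\lambda_N$ converges, which proves the Fourier scaling predicted
by Amir, Oreg and Imry. At fixed coupling and for Pareto tails, $J_N$ is of order
$N^{-1/\alpha}$. This confirms the exponents predicted by Ash et al.\ for $\alpha\geq1$ and
corrects them for $\alpha<1$. We also treat heavy tailed masses, with free or fixed ends.
\end{abstract}

\section{Introduction}

A disordered harmonic chain between two heat baths is a basic test case for Fourier's law,
according to which the conductance of a chain of length $N$ should be of order $1/N$.
Disorder localizes most normal modes, and the current is carried by the few of lowest
frequency. See \cite{MI,RG,CL} for the early work and \cite{D} for a review.

The rigorous scaling laws concern random masses with light tails. Verheggen \cite{Ve}
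proved that the mean conductance is of order $N^{-1/2}$ for the baths of Rubin and Greer.
Ajanki and Huveneers \cite{AH} proved that it is of order $N^{-3/2}$ for the fixed ends of
Casher and Lebowitz, when the masses have a smooth, compactly supported density. Neither
exponent is Fourier's.

Amir, Oreg and Imry \cite{AOI} predicted that strong disorder restores Fourier scaling.
They take stiffnesses with density $\alpha k^{\alpha-1}$ on $(0,1]$, and argue that the
conductance is of order $1/N$ when $\alpha\le1$ and the baths are weakly coupled. Ash et
al.\ \cite{Ash} extended the prediction to all couplings. For $1\le\alpha\le2$ they expect
$N^{-1/\alpha}$. For $\alpha\le1$ they expect $N^{-(1+\alpha)/2\alpha}$ at couplings of
order one, and $N^{-1}$ at both weak and strong coupling. They also ask about the
fluctuations of the conductance. These predictions rest on numerics and on heuristics for
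the localization length and the density of states (\cite{ABSO,Zi}; see also \cite{Be}).
We know of no rigorous result on the conductance when the disorder has infinite variance.

In this paper we settle the problem for all $\alpha\in(0,2)$ and all couplings, with no
smoothness assumption on the disorder. What matters is the ratio $\eta_N$ of the impedance
of the baths to that of the chain. For $\alpha<1$ the latter tends to zero as $N$ grows.
We find Fourier scaling if $\eta_N\to0$, the exponent $(1+\alpha)/2\alpha$ if $\eta_N$ is
of order one, and the exponent $1/\alpha$ at any fixed coupling. In no regime is the
conductance self-averaging.

Our starting point is the treatment of one dimensional trap models by Barreto-Souza and
Fontes \cite{BF}, which builds on \cite{FIN,St}. They realize the environments for all $N$
on the probability space of a stable process, show that the shallow traps are negligible,
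and pass to the limit in the finitely many deep ones. The tensions in our chain solve the
wave equation of the trap model on $\mathbb Z$ whose depths are the inverse stiffnesses. We
apply the same scheme to its transfer matrices. For $\alpha<1$ the limit is the string
associated with the singular diffusions of \cite{KK,FIN}. For $\alpha\geq1$ the shallow
springs survive as a fast rotation, and the limit is an isotropic random walk in the
hyperbolic plane, an object familiar from random waveguides \cite{GV}.

Convergence of transfer matrices is not enough. When the impedances do not match, the
current is carried by very narrow resonances, and one must show that those of high frequency
contribute little. In \cite{AH} resonances are controlled by averaging over the smooth
density of the masses. We average over the frequency instead, using Weyl functions. Two
ideas here are borrowed: an inequality of the type of Jitomirskaya and Last \cite{JL}, and
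the use of independence to exclude double resonances, which is standard in the theory of
Anderson localization (see e.g.\ \cite{BS}).

Section~\ref{model} defines the model and states the main result (Theorem~\ref{main}),
which is proved in Section~\ref{proof}. Section~\ref{other} treats the baths used in
\cite{Ash}, and random masses. Properties of the limit are proved in an appendix.

\section{Model and first result}\label{model}

Let $\tau_1,\tau_2,\dots$ be iid, with $\tau_x\geq\tau_*$ for a constant $\tau_*>0$, and
with $P(\tau_1>t)$ regularly varying of index $-\alpha$, $\alpha\in(0,2)$. The disorder of
\cite{AOI,Ash} is the {\em Pareto case} $P(\tau_1>t)=t^{-\alpha}$, $t\ge1$.

The chain has particles $0,\dots,N$ of unit mass, and a spring of stiffness $1/\tau_x$
joins $x-1$ to $x$. Let $\Phi$ be the matrix of the quadratic form
$\sum_{x=1}^N(u_x-u_{x-1})^2/\tau_x$. The displacements solve
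\[
d\dot u_x=-(\Phi u)_x\,dt+1\{x\in\{0,N\}\}
\big(-\lambda\dot u_x\,dt+\sqrt{2\lambda \mathsf T_x}\,dW_x\big),
\]
where $W_0,W_N$ are independent Brownian motions and $\lambda>0$ is the coupling. It is
classical \cite{CL,D} that the stationary energy current is
$(\mathsf T_0-\mathsf T_N)J_N$, where
\begin{equation}\label{J}
J_N=\frac1{2\pi}\int_0^\infty\mathcal T(\omega)\,d\omega,\qquad
\mathcal T(\omega)=4\lambda^2\omega^2
\big|(\Phi-\omega^2-i\lambda\omega\Pi)^{-1}_{0N}\big|^2,
\end{equation}
and $\Pi$ is the projection on the two end sites.

\paragraph{Transfer matrices.}
Put
\[
U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
L(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and let $R_\theta=e^{\theta S}$ and $\Lambda_\eta=\mathrm{diag}(\eta^{1/2},\eta^{-1/2})$.
The entries of a matrix $X\in SL_2$ are always written
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, and $\|X\|$ is its
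Hilbert--Schmidt norm. For real $X$ and $\eta>0$ define
\[
\Theta(X,\eta)=\frac4{2+\|\Lambda_\eta X\Lambda_\eta^{-1}\|^2}
=\frac{4}{2+A^2+D^2+\eta^2B^2+\eta^{-2}C^2}\le1 .
\]
At frequency $\omega$, the pair (displacement, tension) is carried across the chain by
\[
P_N(\omega)=L(-\omega^2)U(\tau_N)L(-\omega^2)\cdots U(\tau_1)L(-\omega^2).
\]
Starting from the vector $(1,-i\lambda\omega)$, one finds that the matrix element
in~(\ref{J}) is the reciprocal of $C-\lambda^2\omega^2B-i\lambda\omega(A+D)$. Since
$AD-BC=1$, this gives $\mathcal T(\omega)=\Theta(P_N(\omega),\lambda\omega)$.

\paragraph{Scaling factors and rescaled matrix.}
Choose $b_n$ with $nP(\tau_1>b_n)\to1$ and $P(\tau_1\le b_n)>0$, and let
\[
\ell_n=E[\tau_1;\tau_1\le b_n],\qquad \omega_n=\sqrt{\ell_n}/b_n,\qquad r_n=n\ell_n/b_n .
\]
By Karamata's theorem \cite{BGT}, $r_n\to r=\alpha/(1-\alpha)$ if $\alpha<1$, and
$r_n\to\infty$ if $\alpha\ge1$. Conjugating $P_N(y\omega_n)$ by $\Lambda_{y/b_n}$ gives
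\begin{equation}\label{X}
X_N^{(n)}(y)=L(-y\ell_n/b_n)\,U(y\tau_N/b_n)\cdots U(y\tau_1/b_n)\,L(-y\ell_n/b_n),
\end{equation}
and hence
\begin{equation}\label{resc}
\mathcal T(y\omega_n)=\Theta\big(X^{(n)}_N(y),\lambda\sqrt{\ell_n}\big).
\end{equation}
We write $X_N=X_N^{(N)}$. We let $\lambda=\lambda_N$ depend on $N$, and set
\[
\eta_N=\lambda_N\sqrt{\ell_N},\qquad a_N=\frac{\omega_N}{\eta_N+\eta_N^{-1}} .
\]

\paragraph{Limit objects.}
Let $(s_i,\Delta_i)$, with $\Delta_1>\Delta_2>\cdots$, be the points of a Poisson process
on $(0,1]\times(0,\infty)$ with intensity $ds\,\alpha\Delta^{-1-\alpha}d\Delta$. For
$\eta\in[0,\infty]$ we define a random even measure $\nu^\eta$ on $\R$.

If $\alpha<1$, then $V=\sum_i\Delta_i\delta_{s_i}$ is the measure of a stable subordinator.
Let $X^V(y)$ be the transfer matrix over $[0,1]$ of the {\em stable string}
\begin{equation}\label{string}
du=y\,p\,dV,\qquad dp=-y\,r\,u\,ds .
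\end{equation}
For $0<\eta<\infty$ put
$\nu^\eta(dy)=\frac1{4\pi}(\eta+\eta^{-1})\Theta(X^V(y),\eta)\,dy$. In terms of the entries
of $X^V$, put
\[
\nu^0=\sum_{y\in\R:\,C(y)=0}\frac{\delta_y}{|C'(y)|\,(|A(y)|+|D(y)|)},
\]
and define $\nu^\infty$ in the same way with $B$ in place of $C$.

If $\alpha\geq1$, take independent uniform angles $\theta_i$. Given $\Delta=(\Delta_i)$,
the products
\begin{equation}\label{Gk}
R_{\theta_k}U(y\Delta_k)\cdots R_{\theta_1}U(y\Delta_1)R_{\theta_0}
\end{equation}
converge in law, as $k\to\infty$, to a matrix $G_y$ (Proposition~\ref{A1}). Put
\[
\nu^\eta(dy)=\frac1\pi\,
E\Big[\Big(1+\frac{|G_ye_1|^2+\eta^2|G_ye_2|^2}{1+\eta^2}\Big)^{-1}\Big|\,\Delta\Big]dy,
\qquad \nu^\infty=\nu^0 .
\]
In both cases let $\Psi_\eta=\nu^\eta(\R)$.

\begin{theorem}\label{main}
Let $\lambda_N>0$ be any sequence such that $\eta_N\to\eta\in[0,\infty]$. Then
\[
J_N/a_N\Longrightarrow\Psi_\eta\qquad\mbox{and}\qquad E J_N/a_N\to E\Psi_\eta<\infty ,
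\]
where $\Longrightarrow$ denotes convergence in distribution. The variable $\Psi_\eta$ is
almost surely positive, and it is unbounded. In particular it is not a constant.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] If $\lambda$ is fixed, then $b_NJ_N\Longrightarrow
\lambda\Psi_\eta/(\lambda^2+1/E\tau_1)$, with $\eta=\lambda\sqrt{E\tau_1}\in(0,\infty]$.
\item[(b)] If $\alpha<1$ and $\lambda_N\sqrt{\ell_N}\to0$, then
\[
\frac{N J_N}{\lambda_N}\Longrightarrow
\sum_{j\ge0}\frac{\psi_j(0)^2\psi_j(1)^2}{\psi_j(0)^2+\psi_j(1)^2},
\]
where $\psi_j$ are the Neumann eigenfunctions of $-\frac d{ds}\frac d{dV}$ on $[0,1]$,
normalized in $L^2(ds)$.
\end{itemize}
\end{corollary}

Part (a) is immediate, and part (b) follows from Proposition~\ref{A2}.

\begin{remark}
In the Pareto case with $\alpha<1$, let $\lambda_N^c=N^{-(1-\alpha)/2\alpha}$. The order of
$J_N$ is
\[
\frac{\lambda_N}{N}\ \mbox{ if }\lambda_N\ll\lambda^c_N,\qquad
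N^{-\frac{1+\alpha}{2\alpha}}\ \mbox{ if }\lambda_N\asymp\lambda^c_N,\qquad
\frac{N^{-1/\alpha}}{\lambda_N}\ \mbox{ if }\lambda_N\gg\lambda^c_N .
\]
The first regime is the one of \cite{AOI}. Since $\lambda_N$ may be arbitrarily small, it
includes the limit $\lambda\to0$ taken before $N\to\infty$. The exponents predicted in
\cite{Ash} for $\alpha<1$ hold at no fixed coupling. At fixed coupling Fourier scaling holds
exactly when $\alpha=1$, and then with no logarithmic correction.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Preliminaries}

Throughout, $Y$ is a compact subinterval of $(0,\infty)$. Constants implicit in $\lesssim$
and $\asymp$ may depend on $Y$ and on the law of $\tau_1$, but not on $n$, $N$ or the
coupling. The same holds for the small positive constants $c$ and $s$, which may decrease
from line to line. We drop the index $n$ from $b_n$ and $\ell_n$ when it is clear.

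\paragraph{A canonical system.}
Let $H(t)$ take the values $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$ on a bounded
interval starting at $0$, and write $H=\mathrm{diag}(h_1,h_2)$. Let $X(t,z)$ solve
$\partial_tX=zSHX$, with $X(0,z)$ the identity. Call its columns $v$ and $w$, and its final
value $X(z)$. For an initial interval $I$ write
$\|f\|_I^2=\int_I\langle Hf,f\rangle\,dt$, omitting $I$ when it is the whole interval.
Differentiating in $t$ gives, for real $y$,
\begin{equation}\label{wr}
A'(y)C(y)-A(y)C'(y)=\|v\|^2 .
\end{equation}

The matrix~(\ref{X}) arises in this way. Each particle is an interval of length $\ell/b$ on
which $h_1=1$, and spring $x$ is an interval of length $\tau_x/b$ on which $h_2=1$. By
{\em site} $x$ we mean particle $x-1$ followed by spring $x$. The string~(\ref{string}) is
also of this form, in the time $t=rs+V[0,s]$.

We use two symmetries. Exchanging $h_1$ and $h_2$ gives the {\em dual} system, with matrix
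$S^{-1}XS$, and $\Theta(S^{-1}XS,\eta)=\Theta(X,1/\eta)$. Reading the chain from right to
left exchanges $A$ and $D$ and preserves the law.

For a system with finitely many pieces and $\eta>0$, define the Weyl function
$m=(D-i\eta B)/(C-i\eta A)$. Let $\tilde m$ be that of the reversed system. For real $y$ we
have $\im m=\eta/(C^2+\eta^2A^2)$, so that
\begin{equation}\label{two}
\Theta(X(y),\eta)\le4\eta\min\{\im m(y),\im\tilde m(y)\}.
\end{equation}

\begin{lemma}\label{weyl}
The function $m$ is rational, and $\im m\geq0$ on the upper half plane. Let $y,\rho\in\R$
and $\delta>0$, let $I$ be an initial interval, and let $v,w$ be taken at $z=y$. Then
\begin{equation}\label{wa}
\frac1{2\pi}\int_{y-\delta}^{y+\delta}\im m\ \le\ \delta\im m(y+i\delta)\ \le\
\frac2{\|v\|_I^2}+8\delta^2\|w-\rho v\|_I^2 .
\end{equation}
If $m_1$ is a Weyl function, with any $\eta$, of a system that agrees with ours on $I$, then
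\begin{equation}\label{wb}
\delta\im m(y+i\delta)\le3\delta\im m_1(y+i\delta)+6\|v\|_I^{-2}.
\end{equation}
\end{lemma}

\pf Let $z=y+i\delta$. Every solution $f=(u,p)$ at $z$ satisfies
\begin{equation}\label{green}
\partial_t\im(\bar up)=-\delta\langle Hf,f\rangle .
\end{equation}
Applied to $v_z$, this shows that $C-i\eta A\neq0$. The solution $\psi=m(z)v_z-w_z$ has
$\im(\bar up)=\im m(z)$ at $t=0$, and $p=i\eta u$ at the right end. Hence
$\delta\|\psi\|_I^2\le\im m(z)$. The first inequality in~(\ref{wa}) now follows from the
Poisson representation of $\im m$.

Put $f=m(z)v-w$ and $\hat w=w-\rho v$. Variation of constants gives
\[
\psi(t)=f(t)+i\delta\int_0^t\big(v(t)\hat w(t')^T-\hat w(t)v(t')^T\big)H(t')\psi(t')\,dt'.
\]
Since $v$ and $w$ are real,
\[
\im m(z)\,\|v\|_I\le\|f\|_I\le\big(1+2\delta\|v\|_I\|\hat w\|_I\big)\sqrt{\im m(z)/\delta}.
\]
Squaring gives the second inequality in~(\ref{wa}).

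Subtracting the solutions $\psi$ of the two systems, we get
$\delta|m-m_1|^2\|v_z\|_I^2\le2(\im m+\im m_1)$ at $z$. If $\im m\ge3\im m_1$, this implies
$\delta\im m\le6\|v_z\|_I^{-2}$. By~(\ref{green}), each component of $v(t,\cdot)$ is a real
polynomial that either vanishes identically or has only real zeros. Thus
$\|v_z\|_I\geq\|v\|_I$, and~(\ref{wb}) follows. $\square$\\

Comparing Poisson kernels gives two more bounds. For $y$ and $d>0$ bounded,
\begin{equation}\label{har}
\im m(y+id)\lesssim d^{-1}\im m(i).
\end{equation}
If $[y-d,y+d]$ is divided into equal cells of half width $\delta$ and centers $y_j$, then
\begin{equation}\label{cells}
\sum_j\delta\im m(y_j+i\delta)\lesssim d\,\im m(y+id).
\end{equation}

The next lemma describes the narrow resonances.

\begin{lemma}\label{res}
Let $X_k$ be $SL_2$-valued holomorphic functions, real on $\R$, converging uniformly to $X$
on a complex neighborhood of a compact interval on which $A'C-AC'\ne0$. If $\eta_k\to0$ and
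$\varphi$ is continuous and supported in that interval, then
\[
\frac1{4\pi}\int\varphi\,\frac{\Theta(X_k,\eta_k)}{\eta_k}\,dy\to
\sum_{C(y)=0}\frac{\varphi(y)}{|C'(y)|(|A(y)|+|D(y)|)} .
\]
\end{lemma}

\pf We have $\Theta/\eta=4\eta/(C^2+\eta^2(2+A^2+D^2)+\eta^4B^2)$, which is $O(\eta_k)$
away from the zeros of $C$. These zeros are simple, and at them $2+A^2+D^2=(|A|+|D|)^2$.
Near each one, substitute $C_k(y)=\eta_k\xi$ and use dominated convergence. $\square$

\paragraph{A coupled version of the springs.}
As in \cite{FIN,BF}, we build all environments from the limiting one. Let $\Delta^{(x)}$ be
the largest $\Delta_i$ with $\lceil Ns_i\rceil=x$, let $F^{-1}$ be the quantile function of
$\tau_1$, and take
\[
\tau_x=\tau^{(N)}_x=F^{-1}\big(\exp\{-(\Delta^{(x)})^{-\alpha}/N\}\big),\qquad 1\le x\le N.
\]
These variables are iid with the right law. By regular variation,
$\tau_{\lceil Ns_i\rceil}/b_N\to\Delta_i$ almost surely for each $i$.

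For $\delta>0$, call $x$ {\em deep} if $\Delta^{(x)}>\delta$, and {\em shallow} otherwise.
Given the Poisson points with $\Delta_i>\delta$, the shallow $\tau_x$ are iid and at most
$(\delta+o(1))b_N$. Let $\ell^\delta$ be their mean. By Karamata's theorem, for large $N$
their second moment is $\lesssim\delta^{2-\alpha}b_N^2/N$. Moreover
$N\ell^\delta/b_N\lesssim\delta^{1-\alpha}$ if $\alpha<1$, and $\ell^\delta/\ell_N\to1$ if
$\alpha\geq1$.

\begin{lemma}\label{deep}
\begin{itemize}
\item[(a)] If $\alpha<1$, then $X_N\to X^V$ locally uniformly on $\mathbb C$, in probability.
\item[(b)] If $\alpha\geq1$, $y_N\to y>0$ and $e^{(N)}$ are unit vectors, then
$|X_N(y_N)e^{(N)}|\Longrightarrow|G_ye_1|$.
\item[(c)] If $\alpha\geq1$, $f\in C_0(SL_2(\R))$ and $\varphi\in C_c(0,\infty)$, then
$\int\varphi(y)f(X_N(y))\,dy$ converges in probability to
$\int\varphi(y)E[f(G_y)|\Delta]\,dy$.
\end{itemize}
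\end{lemma}

\pf Let $E_{12}=U(1)-U(0)$.

(a) The matrix $X^V(z)$ is the sum over $k\geq0$ of the integrals of
\[
z^kL(-zr(1-t_k))E_{12}L(-zr(t_k-t_{k-1}))\cdots E_{12}L(-zrt_1)
\]
over $t_1<\dots<t_k$, with respect to $V^{\otimes k}$. Since $E_{12}^2=0$, the integrand
vanishes on the diagonals. Hence $X^V(z)$ is jointly continuous in $z$, $r$ and the finite
measure $V$, for the weak topology. Now $X_N$ corresponds to
$V_N=\sum_x(\tau_x/b_N)\delta_{x/(N+1)}$ and to $(N+1)\ell_N/b_N\to r$. The deep part of
$V_N$ converges almost surely, and the shallow part has mean mass
$\lesssim\delta^{1-\alpha}$. So $V_N\to V$ in probability.

(b, c) Let $X_N^\delta$ be obtained from $X_N$ by replacing each shallow $\tau_x$ with
$\ell^\delta$. The matrix $U(y\ell^\delta/b)L(-y\ell/b)$ is conjugate, by a matrix tending
to the identity, to $R_\vartheta$, where
$\vartheta=\vartheta(y)=2\arcsin(y\sqrt{\ell\ell^\delta}/2b)$. Note that $\vartheta\to0$,
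while $N\vartheta'(y)\sim r_N\to\infty$. List the deep marks in spatial order as
$\Delta_{(1)},\dots,\Delta_{(k)}$, and let $n_0,\dots,n_k$ be the gaps into which their
sites divide the chain. Almost surely, uniformly in $y\in Y$,
\[
X_N^\delta(y)=R_{n_k\vartheta}U(y\Delta_{(k)})\cdots
R_{n_1\vartheta}U(y\Delta_{(1)})R_{n_0\vartheta}+o(1),
\]
and likewise for the partial products. The Riemann--Lebesgue lemma gives two facts, with
angles taken modulo $2\pi$.
\begin{itemize}
\item[(i)] For $y=y_N$, the angles $n_0\vartheta,\dots,n_{k-1}\vartheta$ become iid uniform
and independent of the marks, because the $s_i$ have a density.
\item[(ii)] For almost every Poisson configuration, if $y$ is uniform on $Y$, the angles
$n_0\vartheta,\dots,n_k\vartheta$ become iid uniform and independent of $y$, because the
limits of the $n_j/N$ are rationally independent.
\end{itemize}
By Proposition~\ref{A1}, the law of~(\ref{Gk}) does not depend on the order of the marks.
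So (b) and (c) hold for $X_N^\delta$, if we let $N\to\infty$ and then $\delta\downarrow0$.
It remains to show that $X_N(y_N)-X_N^\delta(y_N)\to0$ in probability in the same double
limit. For (c) we then use dominated convergence in $y$.

Let $\mathcal P_x$ be the partial products of $X^\delta_N$, and
$\Gamma=\max_x\|\mathcal P_x\|$. For $\theta$ uniform and any matrix $\mathcal P$,
$E\|U(t)R_\theta\mathcal P\|^2=(1+t^2/2)\|\mathcal P\|^2$. By (i), Doob's inequality and
$\sum_i\Delta_i^2<\infty$, the variable $\Gamma$ is tight in the double limit. Next,
$X_N=X_N^\delta Q_N$, where $Q_0$ is the identity and
\[
Q_x=Q_{x-1}+t_x\mathcal P_x^{-1}E_{12}\mathcal P_xQ_{x-1}.
\]
Here $t_x=y(\tau_x-\ell^\delta)/b$ at shallow sites, and $t_x=0$ at deep ones. Given the
deep points, $Q_x$ is a martingale, and the conditional mean of $\|Q_N-Q_0\|^2$ is at most
$2\exp\{O(\delta^{2-\alpha})\Gamma^4\}-2$. This proves the claim. $\square$

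\paragraph{Estimates on blocks.}
A block of $n$ sites is about one localization length at frequency $\omega_n$. We now work
with the system~(\ref{X}), for $n\geq2$ and $y\in Y$. The estimates of this paragraph apply
equally to the dual system.

Let $\sigma_x=\tau_1+\dots+\tau_x$. The first $x$ sites fill an interval $I_x$ of length
$T_x=(\sigma_x+x\ell)/b$. Put $\Gamma_x=\sup_{t\in I_x}\|X(t,y)\|$ and
$q=\min\{\lfloor n/2\rfloor,\lceil b/\ell\rceil\}$, so that $q\asymp b/\ell$ and
$n/q\asymp r_n$.

Fix $\gamma=\min(\alpha,1)/2$ and let $\mu(t)=E[\tau_1\wedge t]$. Karamata's theorem and
Potter's bounds \cite{BGT} give, for $t\geq1$ and $u\ge\tau_*$,
\begin{gather}
\mu(b)\asymp\ell,\qquad \mu(tu)\lesssim t^{1-\gamma}\mu(u),\qquad
nP(\tau_1>tb)\lesssim t^{-\gamma},\label{pot}\\
nE[\tau_1^2;\tau_1\le b]\lesssim b^2,\qquad
nE[\tau_1^\gamma;\tau_1>b]\lesssim b^\gamma.\label{kar}
\end{gather}

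\begin{lemma}\label{block}
\begin{itemize}
\item[(a)] $E\Gamma_n^s+E(T_n/r_n)^s\lesssim1$. There is a constant $\Gamma_*$ such that
$P(\Gamma_x>\Gamma_*)\lesssim x/n$ for $1\le x\le n$.
\item[(b)] $P(\sigma_q\le b/t)\lesssim e^{-ct^\gamma}$ for $t\geq1$.
\item[(c)] For $q\le x\le n$ there is a function $\zeta_x$ of $\tau_1,\dots,\tau_x$, with
every moment bounded uniformly in $n$ and $x$, such that all real solutions $f$ satisfy
$\|f\|^2_{I_x}\ge (x/q)\,|f(0)|^2/(\zeta_x\Gamma_x^2)$.
\end{itemize}
\end{lemma}

\pf (a) This is clear for bounded $n$, so assume that $\kappa=y\ell/b\le1$. As in
\cite{MI}, we factor out the mean matrix $M=U(\kappa)L(-\kappa)$, whose positive and
negative powers are uniformly bounded. The matrix of the first $x$ sites is $M^xQ_x$, where
\[
Q_x=Q_{x-1}+t_xM^{-x}E_{12}M^xQ_{x-1},\qquad t_x=y(\tau_x-\ell)/b .
\]
By~(\ref{kar}), the quantities $E[t_x;\tau_x\le b]$, $E[t_x^2;\tau_x\le b]$ and
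$E[(1+|t_x|)^\gamma;\tau_x>b]$ are all $O(1/n)$. Expand $\|Q_x\|^2$ and use Jensen's
inequality on $\{\tau_x\le b\}$. This gives
$E[\|Q_x\|^\gamma|Q_{x-1}]\le(1+O(1/n))\|Q_{x-1}\|^\gamma$. The maximal inequality for
supermartingales yields $P(\Gamma_n>t)\lesssim t^{-\gamma}$, since inside each piece the
norm is convex in time.

With probability $1-O(x/n)$, none of $\tau_1,\dots,\tau_x$ exceeds $b$. If $t_j$ is replaced
by $t_j1\{\tau_j\le b\}$, Doob's inequality gives
$E\max_{j\le x}\|Q_j-Q_0\|^2\lesssim x/n$. This proves the bound on $\Gamma_x$. Finally,
by~(\ref{pot}),
\[
P(\sigma_n>tr_nb)\le nP(\tau_1>tb)+\mu(tb)/(t\ell)\lesssim t^{-\gamma}.
\]

(b) The probability vanishes if $t>b/\tau_*$. Otherwise it is at most
$e\,Ee^{-t\sigma_q/b}\le e\exp\{-cq(t/b)\mu(b/t)\}$, and we apply~(\ref{pot}).

(c) The polar angle $\theta$ of $f$ moves monotonically, with speed
$y(h_1\cos^2\theta+h_2\sin^2\theta)$. Its total variation on $I_x$ is therefore at most
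$y\|f\|_{I_x}^2\Gamma_x^2/|f(0)|^2$. Split the sites into $\lfloor x/q\rfloor$ groups of
$q$, and let $\beta_i$ be the total length of the springs in group $i$. The particles of a
group have total length $\asymp1$. In each group either $\theta$ moves by $1/10$, or one of
$\cos^2\theta$ and $\sin^2\theta$ stays above $1/4$. Either way $\theta$ moves by
$\gtrsim\min(1,\beta_i)$. By Jensen's inequality we may take for $\zeta_x$ a constant times
the average of the $\max(1,1/\beta_i)$. Its moments are bounded by (b). $\square$

\begin{lemma}\label{grow}
Let $g_1,g_2,\dots$ be the matrices of consecutive blocks of $n$ sites. Then
$E|g_k\cdots g_1e|^{-s}\lesssim e^{-ck}$ for all $k\ge0$ and all unit vectors $e$.
\end{lemma}

\pf We use Furstenberg's theorem \cite[Part A, Chapters II and III]{BL}. It concerns iid
matrices in $SL_2(\R)$ with $E\log\|g\|<\infty$, whose support generates a noncompact group
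preserving no finite set of lines. It states that $k^{-1}E\log|g_k\cdots g_1e|$ converges to
a positive constant, uniformly in $e$. The hypothesis on the group holds if the support
contains $U(t)L(-\kappa)$ and $U(t')L(-\kappa)$ with $t\neq t'$ and $\kappa\ne0$, since the
group then contains two parabolic elements with different fixed lines.

We claim that there are $k_0$ and $c_0>0$ such that, for each $(n,y)$, some $k\le k_0$
satisfies $\inf_eE\log|g_k\cdots g_1e|\geq c_0$. If not, take a sequence of counterexamples
with $k_0\to\infty$ and $c_0\to0$, along which $y$ converges and $n$ is constant or tends to
infinity. The logarithms are uniformly integrable by Lemma~\ref{block}(a). So it suffices to
find one $k$ that works for the limit.
\begin{itemize}
\item If $n$ is constant, Furstenberg's theorem applies to the matrices of single sites.
\item If $n\to\infty$ and $\alpha<1$, the limit of $g_1$ is $X^V(y)$. The law of $V$ has
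full support among finite measures. Taking $V=t\delta_1$ shows that the support of $X^V(y)$
contains $U(yt)L(-yr)$ for all $t\geq0$, and Furstenberg's theorem applies again.
\item If $n\to\infty$ and $\alpha\geq1$, then $k=1$ works, by Lemma~\ref{deep}(b) and
Proposition~\ref{A1}.
\end{itemize}
This proves the claim. For such $k$, the variable $\log|g_k\cdots g_1e|$ has a uniformly
bounded exponential moment. A Taylor expansion gives
$\sup_eE|g_k\cdots g_1e|^{-s}\le1-sc_0/2$ for small $s$, and we iterate. $\square$

\subsection{High frequencies}

Take $d=d_n\asymp1/r_n$ so small that the windows $[y-d,y+d]$, $y\in Y$, stay in a fixed
compact subset of $(0,\infty)$. We apply the preceding lemmas on that set. Define
\[
Z(y)=\frac1{d\,\eta}\int_{y-d}^{y+d}\Theta(X^{(n)}_N(y'),\eta)\,dy' .
\]

\begin{lemma}\label{ui}
Let $N\geq n$ and $y\in Y$. There are functions $\Xi_0,\Xi_1$ of the first
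$\lfloor n/2\rfloor$ springs such that $\im m(i)\le\Xi_0$ and $\im m(y+id)\le\Xi_1$,
whatever $\eta$ and the rest of the system are, and
\[
P(\Xi_0>t)\lesssim t^{-1-\gamma},\qquad P(\Xi_1>t)\lesssim t^{-(1+\gamma)/(2+\gamma)} .
\]
Moreover $EZ(y)^p\lesssim1$ for some $p>1$. The same holds for the dual system.
\end{lemma}

\pf At $y=0$ we have $v=e_1$ and $w=e_2$, so~(\ref{wa}) gives
\begin{equation}\label{zero}
\delta\im m(i\delta)\le2\Big/\!\int_Ih_1+8\delta^2\int_Ih_2 .
\end{equation}
Let $\Xi_0$ be the infimum of the right side over initial intervals $I\subset I_q$, with
$\delta=1$. For the dual system $\Xi_0\lesssim1+b/\sigma_q$, and Lemma~\ref{block}(b)
applies. For the original system, the first particle alone gives $\Xi_0\lesssim q$. For
$1\le t\le q$, the choice $x=\lceil q/t\rceil$ gives $\Xi_0\lesssim t+\sigma_x/b$, and
$P(\sigma_x>tb)\le x\mu(tb)/(tb)\lesssim t^{-1-\gamma}$. This proves the bound on $\Xi_0$.

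Put $n'=\lfloor n/2\rfloor$ and $\epsilon=1/(1+\gamma)$. For $1\le t\le n'/q$ let
$x=\lceil n'/t\rceil$. By~(\ref{wa}) and Lemma~\ref{block}(c),
\[
\im m(y+id)\lesssim(t\zeta_x+T_x/r_n)\,\Gamma_x^2 .
\]
Each of the events $\{\Gamma_x>\Gamma_*\}$, $\{\zeta_x>t^\epsilon\}$ and $\{T_x>tr_n\}$ has
probability $\lesssim1/t$. For the last one, truncate the springs at $b$. Outside these
events the bound is $\lesssim t^{1+\epsilon}$. By~(\ref{har}) we also have
$\im m(y+id)\lesssim r_n\Xi_0$. Let $\Xi_1$ be the best of these bounds. The first kind gives
$P(\Xi_1>u)\lesssim u^{-1/(1+\epsilon)}$ for $u\lesssim r_n^{1+\epsilon}$. For larger $u$
the second gives $P(\Xi_1>u)\lesssim(r_n/u)^{1+\gamma}\lesssim u^{-1/(1+\epsilon)}$. This is
the bound claimed.

By~(\ref{two}) and~(\ref{wa}), $Z(y)\lesssim\min(\Xi_1,\tilde\Xi_1)$, where $\tilde\Xi_1$
belongs to the reversed chain. These two variables are independent, and
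$2(1+\gamma)/(2+\gamma)>1$. $\square$\\

The following auxiliary result is the main estimate of the paper.

\begin{proposition}\label{tail}
For $n\geq2$, $N\geq2n$ and $\eta>0$,
\[
E\int_Y\Theta(X_N^{(n)}(y),\eta)\,dy\lesssim\min(\eta,\eta^{-1})\,e^{-cN/n}.
\]
\end{proposition}

\pf Let $K=\lfloor N/2n\rfloor$. We show that $EZ(y)^s\lesssim e^{-cK}$. By Lemma~\ref{ui}
and H\"older's inequality, it follows that $EZ(y)\lesssim e^{-cK}$. Covering $Y$ by
$O(1/d)$ windows then gives the bound with $\eta$. The dual system gives it with
$\eta^{-1}$.

\medskip\noindent\emph{A growing and a decaying solution.}
Let $I=I_{Kn}$. We claim that, at each fixed real frequency in a window, there is a function
$\rho$ of the first $Kn$ springs such that
\begin{equation}\label{gd}
E\big(d\,\|v\|_I^2\big)^{-s}\lesssim e^{-cK},\qquad
E\big(d\,\|w-\rho v\|_I^2\big)^s\lesssim1 .
\end{equation}
Let $v_k$ be the value of $v$ after $k$ blocks. For the first bound, apply
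Lemma~\ref{block}(c) to the last block and Lemma~\ref{grow} to $v_{K-1}$.

For the second, let $\hat w=w-\rho v$, and let $v_k^\perp$ be $v_k$ turned by a right angle.
Since $\det(v,\hat w)=1$, we can write $\hat w_k=\xi_kv_k+v_k^\perp/|v_k|^2$. Applying
$g_{k+1}$ shows that $|\xi_{k+1}-\xi_k|\le\|g_{k+1}\|^2/|v_k|^2$. Choose $\rho$ so that
$\xi_K=0$. Then
\[
|\hat w_k|\le\frac1{|v_k|}\Big(1+\sum_{j=k}^{K-1}\|g_{j+1}\|^2\frac{|v_k|^2}{|v_j|^2}\Big).
\]
Lemma~\ref{grow} and the independence of the blocks give $E|\hat w_k|^s\lesssim e^{-ck}$.
Block $k+1$ contributes to $\|\hat w\|_I^2$ at most $|\hat w_k|^2$ times a copy of
$T_n\Gamma_n^2$. Lemma~\ref{block}(a) and H\"older's inequality now give~(\ref{gd}), with a
smaller $s\le1/2$.

\medskip\noindent\emph{Good and bad cells.}
Fix $s$ and $c$ as in~(\ref{gd}). Divide $[y-d,y+d]$ into
$\mathcal N=\lceil e^{cK/2}\rceil$ cells, of half width $\delta=d/\mathcal N$ and centers
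$y_j$. Let $\Upsilon_j$ be the right side of~(\ref{wa}) at $y_j$ for the {\em reversed}
chain, with $I$ and $\rho$ as above. It depends only on the last $Kn$ springs.
By~(\ref{gd}),
\[
E(\Upsilon_j/\delta)^s\lesssim\mathcal N^se^{-cK}+\mathcal N^{-s}\lesssim\mathcal N^{-s}.
\]
Call cell $j$ {\em bad} if $\Upsilon_j>\delta\mathcal N^{-1/2}$. This has probability
$\lesssim\mathcal N^{-s/2}$.

On good cells we use $\tilde m$ in~(\ref{two}). On bad cells we use $m$, and compare it
by~(\ref{wb}) with a Weyl function $m_1$ of the first $Kn$ sites alone. This gives
\[
Z(y)\lesssim\mathcal N^{-1/2}+\frac1d\sum_j1\{j\mbox{ bad}\}
\Big(\delta\im m_1(y_j+i\delta)+\|v(\cdot,y_j)\|_I^{-2}\Big).
\]
The terms in parentheses are measurable with respect to the $\sigma$-field $\mathcal F$ of
the first $Kn$ springs, and the indicators are independent of $\mathcal F$.
By~(\ref{cells}) and Lemma~\ref{ui},
\[
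E[Z(y)|\mathcal F]\lesssim\mathcal N^{-1/2}+\mathcal N^{-s/2}
\Big(\Xi_1+\sum_j\big(d\,\|v(\cdot,y_j)\|_I^2\big)^{-1}\Big).
\]
Jensen's inequality, Lemma~\ref{ui} and~(\ref{gd}) yield
\[
EZ(y)^s\lesssim\mathcal N^{-s/2}+\mathcal N^{-s^2/2}(1+\mathcal Ne^{-cK})
\lesssim\mathcal N^{-s^2/2}.\qquad\square
\]

\subsection{Proof of Theorem~\ref{main}}

Consider the even measure
\[
\nu_N(dy)=\frac1{4\pi}(\eta_N+\eta_N^{-1})\,\Theta(X_N(y),\eta_N)\,dy .
\]
By~(\ref{resc}), $J_N/a_N=\nu_N(\R)$. We prove that $\nu_N(\R)\to\nu^\eta(\R)$ in $L^1$ for
the coupled springs. The remaining assertions about $\Psi_\eta$ are in
Proposition~\ref{A2}.

\medskip\noindent\emph{Tightness.} We first show that
\begin{equation}\label{tight}
\lim_{y_0\to\infty}\limsup_{N\to\infty}E\nu_N(|y|>y_0)=0 .
\end{equation}
Let $\omega_*^2=\max(1,8/\tau_*)$. The entries $C$ and $B$ of $P_N$ are polynomials in
$\omega^2$, of degrees $N+1$ and $N-1$, with leading coefficients $\pm\prod_x\tau_x$. Their
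zeros are the eigenvalues of the chain with free and with clamped ends, and lie in
$[0,4/\tau_*]$. So for $\omega\geq\omega_*$,
\begin{equation}\label{out}
\mathcal T(\omega)\lesssim\min(\lambda^2,\lambda^{-2})\,(\tau_*\omega^2/2)^{-2(N-1)}.
\end{equation}
Since $a_N$ is at least $\min(\lambda,\lambda^{-1})$ times a negative power of $N$, these
frequencies are negligible.

Choose $Y=[1,y_*]$ with $\omega_{\lfloor n/2\rfloor}\le y_*\omega_n$ for $n\ge4$, and
$\omega_*\le y_*\omega_n$ for $n=2,3$. Let $n_j=\lfloor2^{-j}N\rfloor$. The intervals
$\omega_{n_j}Y$, with $j\geq j_0\ge1$ and $n_j\geq2$, cover $[\omega_{n_{j_0}},\omega_*]$.
By~(\ref{resc}) and Proposition~\ref{tail}, the mean contribution of the $j$th one to $J_N$
is
\[
\lesssim\omega_{n_j}\min\big(\lambda\sqrt{\ell_{n_j}},\,1/(\lambda\sqrt{\ell_{n_j}})\big)
\,e^{-c2^j}\lesssim a_N\,2^{j/c}e^{-c2^j},
\]
by Potter's bounds. As $\omega_{n_{j_0}}/\omega_N$ is bounded in $N$, (\ref{tight}) follows.

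Passing to the dual system when $\eta_N>1$, we get from~(\ref{two}) and~(\ref{wa}) that
$\nu_N([-y_0,y_0])$ is at most $\Xi_0$ times a constant depending on $y_0$. It is therefore
uniformly integrable. By~(\ref{tight}) and Fatou's lemma, it remains to prove that
$\nu_N(\varphi)\to\nu^\eta(\varphi)$ in probability for all $\varphi\in C_c(\R)$. By duality
we may assume that $\eta<\infty$.

\medskip\noindent\emph{The case $\alpha<1$.} For $\eta>0$ this follows from
Lemma~\ref{deep}(a). For $\eta=0$ we add Lemma~\ref{res}, whose hypothesis holds
by~(\ref{wr}).

\medskip\noindent\emph{The case $\alpha\geq1$.} We first discard a neighborhood of $0$. Use
(\ref{zero}) with $I=I_x$, where $x=q\lceil1/\delta\rceil=o(N)$. Then
$x\ell/b\asymp1/\delta$. With probability tending to one no spring in $I_x$ exceeds $b$, and
on that event $\sigma_x/b$ has mean $\lesssim1/\delta$. Also $E[b/\sigma_x]\lesssim\delta$,
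by Lemma~\ref{block}(b). Hence, both for the system and for its dual,
$\nu_N([-\delta,\delta])\to0$ in probability as $N\to\infty$ and then $\delta\downarrow0$.
So we may take $\varphi\in C_c(0,\infty)$.

If $\eta>0$, the claim follows from Lemma~\ref{deep}(c) with $f=\Theta(\cdot,\eta)$, and
from formula~(\ref{avg}) below.

Let $\eta=0$. For $\epsilon\in(0,1]$ put $\phi^\epsilon_N=\Theta(X_N,\epsilon)/\epsilon$.
Since $\nu^\epsilon(\varphi)\to\nu^0(\varphi)$ as $\epsilon\downarrow0$, the case already
treated reduces the claim to
\begin{equation}\label{reg}
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}
E\Big|\int\varphi\,(\phi_N^{\eta_N}-\phi_N^\epsilon)\,dy\Big|=0 .
\end{equation}
Take a continuous probability density $\chi$ supported in $[-1,1]$, and let
\[
\mathcal Z^\epsilon(y)=\int\chi(z)\phi_N^\epsilon(y+zd)\,dz,\qquad d=d_N\to0 .
\]
By Lemma~\ref{ui}, these variables are bounded in $L^p$, uniformly in $\epsilon$, $N$ and
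$y\in Y$. As $\varphi$ is uniformly continuous, we may replace $\phi_N^\epsilon$ by
$\mathcal Z^\epsilon$ in~(\ref{reg}). It then suffices to show that
$\mathcal Z^{\eta_N}(y)-\mathcal Z^\epsilon(y)\to0$ in probability, in the double limit, for
each $y$.

Let $\mathcal K_M$ be the set of $SL_2$-valued holomorphic functions on $\{|z|<3\}$ that are
real on $\R$, are bounded by $M$, and satisfy $A'C-AC'\geq1/M$ on $[-1,1]$. By Gronwall's
inequality, $\|X(t,y+zd)\|\lesssim\Gamma_N\exp\{O(dT_N\Gamma_N^2)\}$ for $|z|<3$ and all
$t$, and this bound is tight by Lemma~\ref{block}(a). Together with~(\ref{wr}) and
Lemma~\ref{block}(c), this shows that $z\mapsto X_N(y+zd)$ lies in $\mathcal K_M$ with
probability tending to one as $M\to\infty$, uniformly in $N$. The set $\mathcal K_M$ is
compact by Montel's theorem. By Lemma~\ref{res}, the functionals
$\int\chi\,\Theta(\cdot,\epsilon)/\epsilon\,dz$ therefore converge uniformly on it as
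$\epsilon\downarrow0$. This proves~(\ref{reg}) and the theorem. $\square$

\section{Other baths and random masses}\label{other}

In \cite{Ash} each bath is a semi-infinite ordered chain whose masses and springs all equal
$\lambda$. It adds the self-energy $\lambda\omega^2/2-i\lambda\omega\varrho$ at the end
site, where $\varrho=\sqrt{1-\omega^2/4}$. The conductance is given by the Landauer formula
\[
J_N^{RG}=\frac1{2\pi}\int_0^2f(\omega)\mathcal T^{RG}(\omega)\,d\omega,\qquad
\mathcal T^{RG}=\Theta\big(L(\tfrac{\lambda\omega^2}2)P_NL(\tfrac{\lambda\omega^2}2),
\lambda\omega\varrho\big).
\]
Here $f$ is bounded and measurable, and $f(\omega)\to1$ as $\omega\to0$. This covers
classical baths, and quantum baths at any fixed positive temperature.

\begin{theorem}
If $\log\lambda_N=o(N)$, then Theorem~\ref{main} holds for $J_N^{RG}$.
\end{theorem}

\pf The matrix whose norm defines $\mathcal T^{RG}$ is obtained from the one for
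$\mathcal T$ by multiplying by $\Lambda_\varrho L(\omega/2)$ on the left and by
$L(\omega/2)\Lambda_\varrho^{-1}$ on the right. So
$\mathcal T^{RG}=(1+O(\omega))\mathcal T$ on $(0,1]$, uniformly in $\lambda$. In view
of~(\ref{tight}), these frequencies give the stated limit. On $[1,2)$ we have
$\mathcal T^{RG}\le(\mathcal T^{RG})^{1/2}\lesssim\varrho^{-1}\mathcal T^{1/2}$. H\"older's
inequality and Proposition~\ref{tail} with $n=2$ give
$E\int_1^2\mathcal T^{RG}\lesssim(E\int_1^2\mathcal T)^{1/4}\lesssim e^{-cN}=o(a_N)$.
$\square$\\

Now consider $N$ particles of masses $\tau_1,\dots,\tau_N$, joined by unit springs, with
Langevin baths of fixed friction $\lambda$ at $1$ and $N$. Let $J_N^{\rm free}$ be the
conductance with free ends. Let $J_N^{\rm fix}$ be the conductance when the end particles
are tied to walls by unit springs, as in \cite{CL,AH}.

\begin{theorem}
The limit of $b_NJ_N^{\rm free}$ is the one in Corollary~\ref{cor}(a), with $1/\lambda$ in
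place of $\lambda$. Moreover,
\[
\frac{b_N^3}{\lambda\ell_N^2}\,J_N^{\rm fix}\Longrightarrow\int_\R y^2\,\nu^0(dy).
\]
In both cases the means converge to the mean of the limit, which is finite.
\end{theorem}

In the Pareto case $J_N^{\rm fix}$ is thus of order $N^{-3/\alpha}$ for $\alpha>1$,
$N^{-3}\log^2N$ for $\alpha=1$, and $N^{-2-1/\alpha}$ for $\alpha<1$.\\

\pf Let
\[
\hat P=U(1)L(-\omega^2\tau_N)U(1)\cdots L(-\omega^2\tau_1)U(1)
=\Lambda_{\omega^2}^{-1}S^{-1}P_NS\Lambda_{\omega^2}.
\]
The transfer matrix of the free chain is $U(-1)\hat PU(-1)$. Since
$L(1)=U(1)S^{-1}U(1)$, that of the fixed chain is $U(1)S^{-1}\hat PS^{-1}U(1)$. Removing the
outer factors $U(\pm1)$ changes $\Theta(\cdot,\lambda\omega)$ by a factor between
$(1+\lambda\omega)^{-4}$ and $(1+\lambda\omega)^4$. Up to such a factor, the transmission is
$\Theta(P_N,\omega/\lambda)$ for free ends and $\Theta(P_N,\lambda\omega^3)$ for fixed ends.
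The free case follows from Theorem~\ref{main}, (\ref{tight}) and~(\ref{out}).

For fixed ends, at $\omega=y\omega_n$ we have
$\Theta(P_N,\lambda\omega^3)=\Theta(X_N^{(n)}(y),\epsilon_ny^2)$, where
$\epsilon_n=\lambda\ell_n^{3/2}/b_n^2\to0$. Note that
$\omega_N\epsilon_N=\lambda\ell_N^2/b_N^3$, and that
\begin{equation}\label{cmp}
\Theta(X,\eta')\le\max(\eta'/\eta,\eta/\eta')^2\,\Theta(X,\eta).
\end{equation}
By~(\ref{cmp}), the proof of~(\ref{tight}) applies, with $\epsilon_n$ in place of
$\lambda\sqrt{\ell_n}$. Since $\eta^2/(C^2+\eta^2A^2)$ increases with $\eta$, the integral
of $\Theta(X_N(y),\epsilon_Ny^2)/\epsilon_N$ over $|y|\le\delta$ is
$\lesssim\delta^2(1+\delta^2)\Xi_0$. This gives uniform integrability, and shows that small
$y$ are negligible. On a compact subset of $(0,\infty)$, take a fine partition of unity and
use~(\ref{cmp}) to replace $y^2$ by a constant $y_0^2$ on each piece. The vague convergence
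proved in Section~\ref{proof}, with $\eta_N=\epsilon_Ny_0^2\to0$, gives the limit
$y_0^2\nu^0$ on that piece. Refining the partition completes the proof. $\square$

\appendix
\section{Appendix: Results on the limit objects}

\begin{proposition}\label{A1}
Given $\Delta$, the law of~(\ref{Gk}) does not depend on the order of the marks, and it
converges as $k\to\infty$. The limit $G_y$ is invariant in law under left and right
rotations. It satisfies $E[|G_ye_1|^2|\Delta]=\prod_i(1+y^2\Delta_i^2/2)$, and
$E\log|G_ye_1|>0$ for $y\neq0$. For all $X\in SL_2(\R)$,
\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}\Theta(R_\theta X,\eta)\,d\theta
=\frac4{\eta+\eta^{-1}+\eta^{-1}|Xe_1|^2+\eta|Xe_2|^2}.
\end{equation}
\end{proposition}

\pf By the singular value decomposition, a law invariant under left and right rotations is
invariant under transposition. Such laws therefore commute under convolution.

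Define $\rho_i$ by $2\sinh\rho_i=|y|\Delta_i$. Then~(\ref{Gk}) has the law of
$R_{\theta_0}\prod_{i\le k}M_i$, where
$M_i=R_{\theta_i}\mathrm{diag}(e^{\rho_i},e^{-\rho_i})R_{-\theta_i}$. The mean of $M_i$ is
$\cosh\rho_i$ times the identity, and for a fixed vector $e$ we have
$E|M_ie|^2=(1+y^2\Delta_i^2/2)|e|^2$. Since $\sum_i\Delta_i^2<\infty$, the products
$\prod_{i\le k}(M_i/\cosh\rho_i)$ form a martingale bounded in $L^2$. This gives the
convergence and the second moment. In particular $G_y$ is not almost surely a rotation. If
$X$ has singular values $e^{\pm\rho}$, the average of $\log|XR_\theta e_1|$ is
$\log\cosh\rho$. Hence $E\log|G_ye_1|>0$.

Finally, write $\|\Lambda_\eta\|^2=2\cosh t_1$ and $\|X\Lambda_\eta^{-1}\|^2=2\cosh t_2$.
For some $\theta'$,
\[
\|\Lambda_\eta R_\theta X\Lambda_\eta^{-1}\|^2
=2\cosh t_1\cosh t_2+2\sinh t_1\sinh t_2\cos(2\theta-\theta').
\]
So the left side of~(\ref{avg}) equals $2/(\cosh t_1+\cosh t_2)$, which is the right side.
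$\square$

\begin{proposition}\label{A2}
Each $\Psi_\eta$ is almost surely positive, and is unbounded. For $\alpha<1$, $r\Psi_0$
equals the series in Corollary~\ref{cor}(b).
\end{proposition}

\pf Let $\alpha\geq1$. By Jensen's inequality, the density of $\nu^\eta$ is at least
$\pi^{-1}(1+\exp\{y^2\sum_i\Delta_i^2/2\})^{-1}$. Hence
$\Psi_\eta\gtrsim(\sum_i\Delta_i^2)^{-1/2}$, which is positive and unbounded.

Let $\alpha<1$. The measure $\nu^\eta$ has a positive density or an atom at $0$, so
$\Psi_\eta>0$. For $\varphi\in C_c(\R)$, $\nu^\eta(\varphi)$ is continuous in $V\neq0$, by
the proof of Lemma~\ref{deep}(a) and the simplicity of the zeros of $B$ and $C$. So
$\Psi_\eta$ is lower semicontinuous in $V$. When $V$ is Lebesgue measure, $X^V$ is periodic
in $y$ and $\Psi_\eta=\infty$. Since the law of $V$ has full support, $\Psi_\eta$ is
unbounded.

The zeros $\pm y$ of $C$ correspond to the Neumann eigenfunctions $u$, with $v=(u,p)$,
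$u(0)=1$ and $u(1)=A$. By~(\ref{wr}), the weight of $\nu^0$ at such a zero is
$A^2/(\|v\|^2(1+A^2))$. For $y=0$ we have $\|v\|^2=r$ and $A=1$. For $y\ne0$, integrating
$d(up)$ gives $\int p^2dV=r\int u^2ds$, so that $\|v\|^2=2r\int u^2ds$. Adding the weights
at $y$ and $-y$ gives the series. Since $a_N\sim r\lambda_N/N$ when $\eta_N\to0$,
Corollary~\ref{cor}(b) follows. $\square$

\end{document}
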